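# Transience of long-range percolation with an arbitrary connection function

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when simple random walk on a long-range percolation graph is transient. On $\mathbb Z$ and $\mathbb Z^2$, with the nearest-neighbour edges present, the graph is transient if and only if the random walk whose jump law is proportional to the connection function is transient. The connection function may be any symmetric summable function; no monotonicity or regularity is needed. On $\mathbb Z^2$ it is enough that nearest-neighbour edges are open with probability greater than $1/2$. On the hierarchical lattice we prove the corresponding criterion, under a mild growth condition, whenever an infinite cluster exists. This shows that the critical exponent for transience introduced by Dawson and Gorostiza equals $1$. The proofs reveal the long edges in an artificial time and track the mean electrical response of the graph already built.

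*MSC:* 60K35, 60K37, 82B43. *Keywords:* long-range percolation, transience, effective resistance, embedded process, hierarchical lattice.

## 1. Introduction

In long-range percolation each pair of lattice sites is joined independently, with a probability $p_x$ that depends on their displacement $x$. It is a standard model of a spatial contact network, and its clusters describe the final outcome of a spatial Reed–Frost epidemic. A basic question about an infinite cluster is whether simple random walk on it is recurrent or transient.

There is a natural candidate for the answer. Replacing each random edge by its expectation gives the *mean walk*, whose jump law is proportional to $p$. It is classical that the clusters are recurrent if the mean walk is recurrent. The converse is harder, because the graph contains only a vanishing fraction of the long edges over which the mean walk spreads its current.

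In this paper we prove the converse for every connection function on $\mathbb Z$ and $\mathbb Z^2$, provided the nearest-neighbour edges are present or, in the plane, percolate by themselves. We also prove it on the hierarchical lattice. The result cannot come from comparing resistances up to a constant. For $p_x\sim\beta x^{-2}$ on $\mathbb Z$, resistance grows logarithmically for the mean walk but at least polynomially in the random graph (Ding, Fan and Huang, 2025).

Earlier work concerns short-range or power-law connection functions. Grimmett, Kesten and Zhang (1993) proved transience of supercritical nearest-neighbour clusters for $d\ge3$, and Bäumler (2023b) extended this to a large class of long-range models in those dimensions. For $d\in\{1,2\}$ and $p_x\asymp|x|^{-s}$, the closest earlier work is Berger (2002), who proved transience for $d<s<2d$ and recurrence for $s\ge 2d$. Bäumler (2023a) gave further recurrence results, and Moreno Alonso and Komjáthy (2026) study the supercritical geometry for polynomial decay. Berger's transience argument uses the polynomial gap between $s$ and $2d$. We know of no earlier result that locates the boundary within that gap or treats irregular $p$. An exact criterion in a similar spirit is known for wedges in $\mathbb Z^3$ (Angel, Benjamini, Berger and Peres, 2006).

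The boundary case has been studied on the hierarchical lattice of order $N$. Dawson and Gorostiza (2013, 2018) join points at distance $k$ with probability $c_kN^{-2k}$, where $c_k=C_0+C_1\log k+C_2k^\alpha$. They show that percolation is possible for every $\alpha>0$, and that some $\alpha_c\in(0,\infty)$ separates recurrence from transience. They do not determine $\alpha_c$. Bäumler and Hutchcroft (2025) study the percolation transition itself in the borderline regime.

Our method has parallels with the analysis by Ball, Sirl and Trapman (2022) of epidemics among large, weakly connected communities, which builds on Sellke (1983) and Scalia-Tomba (1985). They deliver long-range contacts by a Poisson process in an artificial time. Each arrival is resolved instantly through the local structure, and the mean response satisfies a closed deterministic relation. Our construction is loosely analogous, with electrical resistance in place of outbreak size. They also treat a community that has had a large outbreak as a single individual, and we iterate that step on the hierarchical lattice.

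Our update rule is a rigorous one-sided form of the differential effective-medium scheme of Bruggeman (1935). The use of effective resistance to price an edge, and of a spectral potential to control the process, is familiar from graph sparsification (Spielman and Srivastava, 2011; Batson, Spielman and Srivastava, 2012).

Section 2 states the results and explains them heuristically, and Section 3 gives examples. The proofs are in Section 4, and Section 5 discusses what remains open. Two standard planar estimates are derived in Appendix A.

### 1.1. Notation

We write $|x|$ for the supremum norm, $B(y,n)$ for the corresponding ball, and $\mathrm{Po}(\lambda)$ for the Poisson distribution. Integrals over the torus $\mathbb T^d$ are with respect to Haar probability measure, and $|E|$ denotes measure or cardinality. The constant $C$ may change from line to line.

A *kernel* is a summable function $g:\mathbb Z^d\to[0,\infty)$ with $g_x=g_{-x}$ and $g_0=0$. We identify it with the network in which $\{y,y+x\}$ has conductance $g_x$. Put
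$$e_x(\xi)=1-\cos(\xi\cdot x),\qquad a_g=\sum_xg_xe_x,\qquad r_g(x)=\int\frac{2e_x}{a_g}.$$

For a network $H$, let $\mathcal E_H$ be its Dirichlet form. For a finite set $\Lambda$ and $\sigma\in\mathbb R^\Lambda$, let $R^\Lambda_H(\sigma)$ be the least energy of a flow whose divergence on $\Lambda$ is $\sigma$. This is a quadratic form in $\sigma$, and
$$R_H^\Lambda(\sigma)=\sup\{2\langle\sigma,f\rangle-\mathcal E_H(f):f=0\text{ off }\Lambda\}.$$
As $\Lambda$ increases, $R^\Lambda_H(1_0)$ increases to the effective resistance from $0$ to infinity. That resistance is finite exactly when the component of $0$ is transient, or equivalently carries a unit flow to infinity of finite energy. See Lyons and Peres (2016, Chapter 2) for these facts.

Since $\mathcal E_g(f)=\int a_g|\hat f|^2$, we have
$$R_g^\Lambda(1_0)\le\int\frac1{a_g},\qquad R_g^\Lambda(1_y-1_{y+x})\le r_g(x),\tag{1.1}$$
where the charges are restricted to $\Lambda$.

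## 2. Model, main results and heuristics

### 2.1. Model and mean walk

Let $p$ be a nonzero kernel on $\mathbb Z^d$ with values in $[0,1]$. In the random graph $\omega$, each edge $\{y,y+x\}$ is open independently with probability $p_x$. Summability makes $\omega$ locally finite. By the Chung–Fuchs criterion, the mean walk is transient if and only if
$$\int_{\mathbb T^d}\frac{d\xi}{\sum_xp_x\,(1-\cos(\xi\cdot x))}<\infty.\tag{T}$$

### 2.2. The line and the plane

The following heuristic suggests why (T) should be the right condition. Suppose a few edges of displacement $x$ are added to a network in which the resistance across that displacement is $r$. Current must converge on one endpoint of a new edge and spread out from the other. Each new edge therefore acts as a conductance of about $1/(1+r)$.

On $\mathbb Z$, suppose that about $c_k$ edges join neighbouring intervals of length $2^k$. The resistance $R_k$ at that scale should then satisfy
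$$R_{k+1}-R_k\asymp(1+R_k)/c_k .$$
The factor $1+R_k$ is absent for the mean walk. It changes the rate of growth drastically, but in both cases $R_k$ stays bounded exactly when $\sum1/c_k<\infty$. Our first theorem confirms this conclusion for every kernel.

**Theorem 2.1.** *Suppose that $p_x=1$ for every unit vector $x$. If* (T) *holds, then the effective resistance from $0$ to infinity in $\omega$ has finite mean, so $\omega$ is almost surely transient. If* (T) *fails, then $\omega$ is almost surely recurrent.*

The theorem has content only for $d\in\{1,2\}$. In the plane the nearest-neighbour edges need not all be present.

**Theorem 2.2.** *Suppose that $d=2$ and $p_x>1/2$ for every unit vector $x$. Then the infinite cluster of $\omega$ is almost surely transient if* (T) *holds, and almost surely recurrent otherwise.*

The infinite cluster here is unique, by Aizenman, Kesten and Newman (1987).

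### 2.3. The hierarchical lattice

Fix $N\ge2$. The hierarchical lattice is the group of sequences in $\mathbb Z/N\mathbb Z$ with finitely many nonzero terms. The distance between two points is the last index at which they differ. A ball of radius $k$, or *$k$-ball*, has $N^k$ points, and a $(k+1)$-ball is the union of $N$ disjoint $k$-balls, its *sub-balls*.

Points at distance $k$ are joined independently with probability $\min(c_kN^{-2k},1)$, where
$$c_k>0,\qquad\limsup_{k\to\infty}c_{k+1}/c_k<N.\tag{2.1}$$
Let $\theta$ be the probability that the origin lies in an infinite cluster.

The $k$-balls play the role of communities. Two of them, each containing a cluster of positive density, are joined by order $c_{k+1}$ edges between those clusters. The recursion of Section 2.2 is therefore again to be expected.

**Theorem 2.3.** *Assume* (2.1) *and $\theta>0$. If $\sum_k1/c_k<\infty$, then almost surely there is exactly one infinite cluster, and it is transient. If $\sum_k1/c_k=\infty$, then almost surely every cluster is recurrent.*

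**Corollary 2.4.** *Let $c_k=C_0+C_1\log k+C_2k^\alpha$, with $C_0,C_1\ge0$ and $C_2,\alpha>0$. Whenever an infinite cluster exists, it is transient if and only if $\alpha>1$. In particular $\alpha_c=1$.*

## 3. Examples

In each example the nearest-neighbour edges satisfy the hypothesis of Theorem 2.1 or 2.2.

*Logarithmic corrections on the line.* If $p_x\asymp|x|^{-2}(\log|x|)^\alpha$ for large $|x|$, then $a_p(\xi)\asymp|\xi|(\log(1/|\xi|))^\alpha$ near $0$. The graph is transient if and only if $\alpha>1$.

*Logarithmic corrections in the plane.* If $p_x\asymp|x|^{-4}(\log|x|)^\alpha$ with $\alpha>-1$, then $a_p(\xi)\asymp|\xi|^2(\log(1/|\xi|))^{\alpha+1}$ near $0$. The infinite cluster is transient if and only if $\alpha>0$. The threshold is lower than on the line because edges of all shorter scales contribute comparably to transport at a given scale.

*Widely separated scales.* On $\mathbb Z$, take integers $L_1\ge4$ and $L_{j+1}\ge2L_j$, growing as fast as we please. Let $p_x=1/(j^2L_j)$ for $L_j/2<|x|\le L_j$, and let all other edges of length greater than one be closed. For $1/L_{j+1}<|\xi|\le1/L_j$ we have $a_p(\xi)\ge(L_j^2\xi^2+1)/(Cj^2)$. This range contributes at most $Cj^2/L_j$ to the integral in (T). The graph is therefore transient, however long the gaps between the scales.

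## 4. Analysis of the model

### 4.1. Recurrence

This direction is classical, and we include it for completeness. If (T) fails, there are finitely supported functions $f_n$ with $f_n(0)=1$ and $\mathcal E_p(f_n)\to0$. Since $\mathrm E\,\mathcal E_\omega(f_n)=\mathcal E_p(f_n)$, the effective conductance from $0$ to infinity in $\omega$ vanishes almost surely. The same holds at every vertex. This proves the recurrence statements in Theorems 2.1 and 2.2.

On the hierarchical lattice, let $B_k$ be the $k$-ball containing $0$. By (2.1), there are $k_1$ and $K<N$ such that $c_j\le K^{j-k}c_k$ for $j\ge k\ge k_1$. Take $f=\sum_{k=k_1}^nw_k1_{B_k}$, with $w_k$ proportional to $1/c_k$ and $\sum w_k=1$.

For $i<j$ there are at most $N^{i+j}$ pairs with endpoints at distances $i$ and $j$ from $0$, and each such pair has length $j$. By Cauchy–Schwarz,
$$\mathrm E\,\mathcal E_\omega(f)\le\sum_kw_k^2\sum_{i\le k<j}(j-i)N^{i-j}c_j\le C\sum_kw_k^2c_k=C\Big(\sum_{k=k_1}^n\frac1{c_k}\Big)^{-1}.$$
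Letting $n\to\infty$ proves the recurrence statement in Theorem 2.3.

### 4.2. Embedding construction

Let $J$ be a kernel with $\sum_xJ_x\le1$. Let $\Pi$ be the multigraph consisting of the nearest-neighbour edges of $\mathbb Z^d$, called *base edges*, together with independent $\mathrm{Po}(J_x)$ numbers of copies of the edges $\{y,y+x\}$. For a flow $F$ on $\Pi$, put
$$\phi_F(y)=\sum_{e\ni y}|F_e|.$$
Theorems 2.1 and 2.2 both follow from the next result.

**Proposition 4.1.** *If $\int1/a_J<\infty$, then there is a unit flow $F$ from $0$ to infinity on $\Pi$ with $\mathrm E\sum_y\phi_F(y)^2<\infty$. It is a function of $\Pi$ and of independent auxiliary randomness.*

We reveal the Poisson edges in *batches*. Each batch has a deterministic intensity, which is a finitely supported kernel, and these intensities sum to at most $J$. The batches are independent Poisson processes, obtained by labelling the edges of $\Pi$ at random.

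Base edges have resistance $1$. An edge $\{y,z\}$ arriving in a batch is given resistance
$$\varrho=D(y)^2+D(z)^2,$$
where $D$ counts the Poisson edges at a vertex up to and including that batch. This resistance is never changed afterwards.

The $i$th Poisson edge to arrive at $y$ has resistance at least $i^2$. Hence, by Cauchy–Schwarz, every flow $F$ on the resulting network satisfies
$$\sum_y\phi_F(y)^2\le2\Big(2d+\frac{\pi^2}6\Big)\times(\text{energy of }F).\tag{4.1}$$

Alongside the random network $H$ we update a deterministic *effective kernel* $g$. Initially $H$ consists of the base edges, and $g=g^0$ is the indicator of the unit vectors. A batch of intensity $\delta$ replaces $g$ by $g+\gamma$, where
$$\gamma_x=\frac{\delta_x}{10+r_g(x)}.\tag{4.2}$$
For each $x$ the ratio $e_x/a_{g^0}$ is bounded, so $r_g(x)$ is finite. As batches are added, $a_g$ increases and $r_g$ decreases.

**Lemma 4.2.** *After any finite number of batches,*
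$$\mathrm E\,R^\Lambda_H(\sigma)\le R^\Lambda_g(\sigma)\qquad\text{for all finite }\Lambda\text{ and }\sigma\in\mathbb R^\Lambda.\tag{4.3}$$

*Proof.* There is equality initially. Assume (4.3), and add a batch of intensity $\delta$ to obtain $H'$.

Orient the edges meeting $\Lambda$. For $e=(y,z)$, let $b_e$ be the restriction of $1_y-1_z$ to $\Lambda$. We write $g_e,\gamma_e,\delta_e$ and $r_e$ for the values of $g,\gamma,\delta$ and $r_g$ at $z-y$.

Regard $g+\gamma$ as the networks $g$ and $\gamma$ in parallel. Let $F$ and $F'$ be the two parts of the optimal flow for $\sigma$, and put $\sigma_0=\sum_eF_eb_e$. Then
$$\sigma=\sigma_0+\sum_eF'_eb_e,\qquad R^\Lambda_{g+\gamma}(\sigma)=\sum_e\frac{F_e^2}{g_e}+\sum_e\frac{F_e'^2}{\gamma_e},$$
where each sum is over the edges of positive conductance.

Let $N_e\sim\mathrm{Po}(\delta_e)$ be the number of new copies of $e$, and send flow $F'_e/\delta_e$ along each copy. Under the Palm law of such a copy, the number of other Poisson edges at either endpoint is Poisson with mean at most $1$. Its resistance therefore has mean at most $2\,\mathrm E[(1+\mathrm{Po}(1))^2]=10$. So the mean energy on the new edges is at most $10\sum_eF_e'^2/\delta_e$.

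The divergence still to be supplied is
$$\tilde\sigma=\sigma_0-\sum_eF'_e\Big(\frac{N_e}{\delta_e}-1\Big)b_e,$$
and we route it optimally in $H$. The coefficients $N_e/\delta_e-1$ are centred, have variances $1/\delta_e$, and are independent of each other and of $H$. Since $R^\Lambda_H$ is a quadratic form, the cross terms have mean zero. By (4.3) and (1.1),
$$\mathrm E\,R^\Lambda_H(\tilde\sigma)=\mathrm E\,R^\Lambda_H(\sigma_0)+\sum_e\frac{F_e'^2}{\delta_e}\,\mathrm E\,R^\Lambda_H(b_e)\le\sum_e\frac{F_e^2}{g_e}+\sum_e\frac{F_e'^2\,r_e}{\delta_e}.$$
Adding the two energies and using (4.2) gives $\mathrm E\,R^\Lambda_{H'}(\sigma)\le R^\Lambda_{g+\gamma}(\sigma)$. ∎

### 4.3. Choice of batches; proof of Theorem 2.1

The remaining problem is deterministic. By (4.2), intensity spent on a displacement $x$ is largely wasted while $r_g(x)$ is large. We therefore spend a small fraction of $J$ in order to lower these resistances. Half of each $J_x$ is kept in reserve until $r_g(x)$ falls below a fixed threshold.

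For $\lambda>0$, define
$$u(g,\lambda)=|\{a_g<\lambda\}|,\qquad\rho(g,\lambda)=\int\frac1{a_g\vee\lambda},\qquad L(g,\lambda)=\int\log^+\frac\lambda{a_g}.$$
All three decrease as $g$ increases.

**Lemma 4.3.** *If $g\ge g^0$ and $\lambda\le1$, then $L(g,\lambda)\le3u(g,\lambda)$.*

*Proof.* The function $\sqrt{a_g}$ is a weighted $\ell^2$ norm of $(1-e^{i\xi\cdot x})_x$, so it is subadditive in $\xi$. Hence the open set $E=\{a_g<s/4\}$ satisfies $E+E\subset\{a_g<s\}$.

Kneser's inequality (Kneser, 1956) states that $|E+E|\ge\min(1,2|E|)$ for a nonempty open subset of a compact connected abelian group. For $s\le1$ we have $u(g,s)\le u(g^0,1)<1$, so $u(g,s/4)\le u(g,s)/2$. It follows that
$$L(g,\lambda)=\int_0^\lambda u(g,s)\frac{ds}s\le(2\log4)\,u(g,\lambda)\le3u(g,\lambda).\qquad∎$$

The next lemma shows that a small expenditure leaves few displacements with high resistance.

**Lemma 4.4.** *Let $h\ge10$ and $\lambda\le1$, and suppose that the current effective kernel $g$ satisfies $\rho(g,\lambda)\le h/16$. Put $\varepsilon=u(g,\lambda)/(h\lambda)$, and let $S\subset\mathbb Z^d$ be finite and symmetric. There are finitely many batches, of total intensity $\varepsilon J1_S$, after which the effective kernel $g'$ satisfies*
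$$m:=\sum_{x\in S:\ r_{g'}(x)>h}J_x\le48h\lambda.$$

*Proof.* Use $n$ batches, each of intensity $(\varepsilon/n)J1_S$. Since $S$ is finite, we may take $n$ so large that every increment (4.2) satisfies $a_\gamma\le a_{g^0}$.

Consider one of these batches. Let $\tilde g$ be the effective kernel just before it, and write $a=a_{\tilde g}$ and $r=r_{\tilde g}$. On $\{a<\lambda/2\}$ we have $a+a_\gamma<\lambda$. Since $\log(1+t)\ge t/2$ on $[0,1]$,
$$L(\tilde g,\lambda)-L(\tilde g+\gamma,\lambda)\ge\frac12\int_{a<\lambda/2}\frac{a_\gamma}a=\frac14\sum_x\gamma_x\int_{a<\lambda/2}\frac{2e_x}a.\tag{4.4}$$

The complementary region satisfies
$$\int_{a\ge\lambda/2}\frac{2e_x}a\le8\rho(\tilde g,\lambda)\le\frac h2.$$
If $x$ is counted in $m$, then $r(x)\ge r_{g'}(x)>h\ge10$. For such $x$,
$$\int_{a<\lambda/2}\frac{2e_x}a\ge r(x)-\frac h2\ge\frac{10+r(x)}4.$$
By (4.2), the right-hand side of (4.4) is therefore at least $\varepsilon m/(16n)$.

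Summing over the $n$ batches and applying Lemma 4.3 gives
$$\frac{\varepsilon m}{16}\le L(g,\lambda)\le3u(g,\lambda)=3\varepsilon h\lambda.$$
Finally $\varepsilon>0$, because $a_g$ is continuous and vanishes at $0$. ∎

*Proof of Proposition 4.1.* For $\lambda_0\in(0,1]$, put
$$\rho_0=\rho(g^0,\lambda_0),\qquad h=200(\rho_0\vee1).$$
By dominated convergence, $h\lambda_0\to0$ as $\lambda_0\to0$. Since $\int1/a_J<\infty$, we can fix $\lambda_0$ so that
$$\eta:=\int_{a_J<100h\lambda_0}\frac1{a_J}\le10^{-5}.\tag{4.5}$$

Let $\lambda_j=4^{-j}\lambda_0$. The batches are arranged in stages $j=0,1,\dots$. Write $g^j$ for the effective kernel at the start of stage $j$, and put
$$u_j=u(g^j,\lambda_j),\qquad\rho_j=\rho(g^j,\lambda_j),\qquad\varepsilon_j=\frac{u_j}{h\lambda_j}.$$
Provided that $\rho_j\le h/16$, stage $j$ consists of two steps.

1. Choose a finite symmetric set $S_j$ with $\sum_{x\notin S_j}J_x\le h\lambda_j$, and apply Lemma 4.4 with $\lambda=\lambda_j$ and $S=S_j$.
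2. Consider those $x\in S_j$ whose resistance is now at most $h$ and which have not been *settled* before. Add one batch with intensity $J_x/2$ at each of them, and declare them settled.

By (4.2), a settled $x$ has effective conductance at least $J_x/(4h)$. After stage $j$ the unsettled displacements have total $J$-mass at most $49h\lambda_j$. Since $e_x\le2$,
$$a_{g^{j+1}}\ge\frac{a_J-98h\lambda_j}{4h}.\tag{4.6}$$

We check that the construction can continue indefinitely. Put $s_j=100h\lambda_j$. By (4.6), $\{a_{g^{j+1}}<\lambda_{j+1}\}\subset\{a_J<s_j\}$, so
$$\varepsilon_{j+1}\le400\,\frac{|\{a_J<s_j\}|}{s_j}.$$
As $s_j$ decreases geometrically with ratio $1/4$,
$$\sum_{j\ge0}\frac{|\{a_J<s_j\}|}{s_j}\le\frac43\eta.$$
Also $\varepsilon_0\le\rho_0/h\le1/200$. Thus, if stages $0,\dots,j$ have been carried out, (4.5) gives
$$\varepsilon_0+\dots+\varepsilon_{j+1}\le0.011.\tag{4.7}$$

Next, $\rho_{i+1}\le\rho_i+u_i/\lambda_{i+1}=\rho_i+4h\varepsilon_i$. Therefore
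$$\rho_{j+1}\le\frac h{200}+0.044\,h<\frac h{16},$$
and stage $j+1$ can be carried out. By (4.7), the total intensity of all the batches is at most $(1/2+0.011)J\le J$, as required.

Let $H_\infty$ be the network formed by the base edges and all the batches, and fix a finite $\Lambda$. For $f$ vanishing off $\Lambda$, (4.6) gives
$$4h\,\mathcal E_{g^{j+1}}(f)\ge\mathcal E_J(f)-98h\lambda_j\|f\|_2^2.$$
The form $\mathcal E_J$ is positive definite on $\mathbb R^\Lambda$, and $\lambda_j\to0$. Hence Lemma 4.2, Rayleigh monotonicity and (1.1) yield
$$\mathrm E\,R^\Lambda_{H_\infty}(1_0)\le\limsup_{j\to\infty}R^\Lambda_{g^j}(1_0)\le4h\,R_J^\Lambda(1_0)\le4h\int\frac1{a_J}.$$
Let $\Lambda$ increase to $\mathbb Z^d$. The unit current flow from $0$ to infinity in $H_\infty$ has finite mean energy, and (4.1) completes the proof. ∎

*Proof of Theorem 2.1.* Assume (T) and take $J=p/\sum_xp_x$. We have $1-e^{-J_x}\le p_x$, and the base edges are open in $\omega$. So $\Pi$ can be coupled with $\omega$ in such a way that every pair joined in $\Pi$ is joined in $\omega$.

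Take the flow $F$ of Proposition 4.1 and add together its values on parallel edges. The result is a unit flow on $\omega$ with energy at most $\sum_y\phi_F(y)^2$, which has finite mean. ∎

### 4.4. Closed nearest-neighbour edges; proof of Theorem 2.2

Let $d=2$ and assume (T). Choose $p'>1/2$ smaller than $p_x$ for every unit vector $x$. Choose $\kappa\in(0,1]$ so small that $J=\kappa p$ has total mass at most $1$ and $p'+J_x\le p_x$ for every unit vector $x$.

We may then suppose that $\omega$ contains two independent graphs. The first is nearest-neighbour percolation $\omega'$ with parameter $p'$. The second consists of the pairs joined by a Poisson process $\Pi^*$ of edges with intensity $J$.

Let $\mathcal C$ be the infinite cluster of $\omega'$, and put
$$\nu=\tfrac12\mathrm P(0\in\mathcal C)^2,\qquad\mathcal D_x=\{v:v\in\mathcal C,\ v+x\in\mathcal C\}.$$
Let $\pi(y)$ be a point of $\mathcal C$ nearest to $y$. Let $s(y)$ be the least $n\ge1$ such that the following hold for every $n'\ge n$:

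- $B(y,n')$ contains $\pi(y)$ and $\pi(z)$ for the four neighbours $z$ of $y$;
- any two points of $\mathcal C\cap B(y,n')$ are joined in $\omega'$ within $B(y,2n')$.

The following estimates are proved in Appendix A.

**Lemma 4.5.** *Uniformly in $x$, $y$ and squares $Q$ of side $n$,*
$$\mathrm P(|\mathcal D_x\cap Q|<\nu|Q|)\le Cn^{-10},\qquad\mathrm P(s(y)>n)\le Cn^{-10}.$$

*Proof of Theorem 2.2.* We use the edges of $\Pi^*$ with both ends in $\mathcal C$ to build a copy of the graph in Proposition 4.1 that is independent of $\omega'$.

Fix one $x$ from each pair $\pm x$. Give every site a demand $\nu$, and every site of $\mathcal D_x$ a supply $1$. For $j=0,1,\dots$ in turn, match as much of the remaining demand and supply as possible within each dyadic square of side $2^j$. This is the familiar dyadic matching, as in Ajtai, Komlós and Tusnády (1984).

Suppose that the demand at $y$ is not fully met in its square $Q$ of side $2^j$. Then all the supply in $Q$ has been used within $Q$, so $|\mathcal D_x\cap Q|<\nu|Q|$. By Lemma 4.5, we obtain weights $w_x(y,v)\ge0$ and radii $\ell_x(y)$, all determined by $\omega'$, such that
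$$\sum_vw_x(y,v)=\nu,\qquad\sum_yw_x(y,v)\le1_{\mathcal D_x}(v),$$
$$w_x(y,v)=0\text{ if }|v-y|>\ell_x(y),\qquad\mathrm P(\ell_x(y)>n)\le Cn^{-10}.$$

Independently assign each copy of $\{v,v+x\}$ in $\Pi^*$ to the pair $\{y,y+x\}$ with probability $w_x(y,v)$, and discard it with the remaining probability. Given $\omega'$, the assigned edges form a Poisson process of intensity $\nu J$. This law does not depend on $\omega'$, so the process is independent of $\omega'$.

Add all the base edges to obtain $\Pi$, and apply Proposition 4.1 with the kernel $\nu J$. We obtain a flow $F$, independent of $\omega'$, with $\sum_y\phi_F(y)^2<\infty$.

Now replace each edge $e=\{y,z\}$ of $\Pi$ by a route in $\omega$ from $\pi(y)$ to $\pi(z)$.

- For a base edge, use a simple path in $\omega'$ within $B(y,2s(y))$. Put $t(e,y)=2s(y)$ and $t(e,z)=2s(z)$.
- Suppose that $z=y+x$ and that $e$ came from $\{v,v+x\}$. Put $t(e,y)=2(s(y)\vee\ell_x(y))$ and $t(e,z)=2(s(z)\vee\ell_x(y))$. Use a simple path from $\pi(y)$ to $v$ within $B(y,t(e,y))$, then the edge $\{v,v+x\}$, then a simple path to $\pi(z)$ within $B(z,t(e,z))$.

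Given the endpoints and type of $e$, each radius $t(e,y)$ is a function of $\omega'$. It exceeds $n$ with probability at most $Cn^{-10}$.

Send $F_e$ along the route of $e$. The total absolute flow on the edges at a vertex $v$ is at most $2\psi(v)$, where
$$\psi(v)=\sum_y\sum_{e\ni y}|F_e|\,1\{|v-y|\le t(e,y)\}.$$
By independence and Minkowski's inequality,
$$\mathrm E[\psi(v)^2\mid\Pi,F]^{1/2}\le C\sum_y\phi_F(y)(1+|v-y|)^{-5}.$$
Young's inequality now gives
$$\mathrm E\Big[\sum_v\psi(v)^2\,\Big|\,\Pi,F\Big]\le C\sum_y\phi_F(y)^2<\infty.$$

The sums defining the new flow therefore converge absolutely, its divergence is $1_{\pi(0)}$, and its energy is finite. So the infinite cluster of $\omega$ is transient. ∎

### 4.5. Nested communities; proof of Theorem 2.3

Assume (2.1), $\theta>0$ and $\sum1/c_k<\infty$. In particular $c_k\to\infty$, and for large $k$ the connection probability at distance $k$ is $c_kN^{-2k}\le1/2$. A *cluster of* a ball is a cluster formed using only the edges inside it. Let $K_k$ be the cluster of $B_k$ containing $0$.

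**Lemma 4.6.** *Almost surely on the event that $0$ lies in an infinite cluster,*
$$|K_k|\,c_{k+1}N^{-k}\to\infty.\tag{4.8}$$
*Moreover, with $\theta_0=\theta/(8N)$, the probability that $B_k$ has a cluster of at least $\theta_0N^k$ vertices tends to $1$.*

*Proof.* Condition on the edges inside $B_k$. By (2.1), the probability that no open edge leaves $K_k$ is at least $\exp(-C|K_k|c_{k+1}N^{-k})$. By Lévy's zero–one law, the conditional probability of a finite cluster tends to $0$ on the event that the cluster is infinite. This proves (4.8).

Fix $M$, and call a cluster of a $k$-ball *big* if it has at least $MN^k/c_{k+1}$ vertices. By the mean ergodic theorem, the fraction of $B_k$ lying in infinite clusters tends to $\theta$ in probability. By (4.8), the expected fraction lying in an infinite cluster but not in a big cluster of $B_k$ tends to $0$.

Take two sub-balls $B'$ and $B''$ of $B_{k+1}$. With probability tending to $1$, each has at least $\theta N^k/2$ vertices in big clusters. Together they have at most $2c_{k+1}/M$ big clusters.

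Reveal the edges between these clusters, and suppose that every resulting component has fewer than $\theta N^k/8$ vertices. Collect components until the collection first has at least $\theta N^k/8$ vertices in one of the two balls. The components not collected then have at least $\theta N^k/4$ vertices in the other ball, and there is no open edge between the two groups.

A union bound over partitions of the big clusters shows that this has conditional probability at most
$$2^{2c_{k+1}/M}\exp\Big(-\frac{\theta^2c_{k+1}}{32N^2}\Big).$$
For $M$ large, this tends to $0$. ∎

We now merge communities level by level, in the manner of the multiscale constructions of Newman and Schulman (1986) and Dawson and Gorostiza (2013). Put
$$t=\theta_0/50,\qquad m_k=\Big\lceil\frac{t^2c_{k+1}}{2N^2}\Big\rceil,$$
and fix a large $k_0$. For each $k$-ball $B$ with $k\ge k_0$, we define a set $V(B)$. It is determined by the edges inside $B$ and lies in a single cluster of $B$.

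At level $k_0$, if $B$ has a cluster of at least $\theta_0N^{k_0}$ vertices, let $V(B)$ consist of $\lceil\theta_0N^{k_0}\rceil$ vertices of such a cluster. Otherwise let $V(B)=\emptyset$.

Call a $k$-ball *large* if $|V(B)|\ge tN^k$. A $(k+1)$-ball *merges* if, for every two large sub-balls, at least $m_k$ open edges join their sets $V$. In that case $V(B)$ is the union of the sets of the large sub-balls. Otherwise $V(B)=\emptyset$.

Put $Z_k=N^{-k}|V(B_k)|$ and $q_k=\mathrm P(Z_k<t)$, and let $f_k$ be the probability that $B_{k+1}$ does not merge. Chebyshev's inequality gives $f_k\le C/c_{k+1}$, with $C$ independent of $k_0$.

**Lemma 4.7.** *If $k_0$ is large enough, then $\mathrm EZ_k\ge\theta_0/2$ for all $k\ge k_0$, and $\sum_k(q_k+f_k)<\infty$.*

*Proof.* We can write $Z_{k+1}=\bar Z-Y$. Here $\bar Z$ is the average of $N$ independent copies of $Z_k$, and $Y\ge0$ satisfies
$$\mathrm EY\le tq_k+f_k,\qquad\|Y\|_2\le t\sqrt{q_k}+\sqrt{f_k}.$$

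Let $\sigma_k$ be the standard deviation of $Z_k$. As long as $\mathrm EZ_k\ge\theta_0/2$, Chebyshev's inequality gives $q_k\le(3\sigma_k/\theta_0)^2$, and hence
$$\sigma_{k+1}\le\Big(N^{-1/2}+\frac{3t}{\theta_0}\Big)\sigma_k+\sqrt{f_k}\le0.8\,\sigma_k+\sqrt{f_k}.$$
Up to the first level, if any, at which $\mathrm EZ_k<\theta_0/2$, Young's inequality therefore gives
$$\sum_k\sigma_k^2\le25\Big(\sigma_{k_0}^2+\sum_{k\ge k_0}f_k\Big).$$

The right-hand side tends to $0$ as $k_0\to\infty$, by Lemma 4.6 and the summability of $1/c_k$. So does the total loss of mean, which is at most $\sum_k(tq_k+f_k)$. Since $\mathrm EZ_{k_0}\to\theta_0$, there is no such first level when $k_0$ is large. ∎

Fix such a $k_0$. For a charge $\sigma$ on $V(B)$ with total zero, let $G_B(\sigma)$ be the least energy of a flow with divergence $\sigma$ on the open edges inside $B$. Let $\mu_B$ be the uniform distribution on $V(B)$. For a $k$-ball $B$, put
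$$W(B)=N^{-k}\sum_{x\in V(B)}G_B(1_x-\mu_B),\qquad w_k=\mathrm EW(B_k).$$

**Lemma 4.8.** *We have $\sup_kw_k<\infty$.*

*Proof.* Clearly $w_{k_0}\le N^{k_0}$. Suppose that a $(k+1)$-ball $B$ merges. Index its large sub-balls by $i$, and write $V_i,\mu_i,G_i,W_i$ for the associated objects.

Since $\sum_{x\in V_i}(1_x-\mu_i)=0$ and $G_B$ is a quadratic form,
$$\sum_{x\in V_i}G_B(1_x-\mu_B)=\sum_{x\in V_i}G_B(1_x-\mu_i)+|V_i|\,G_B(\mu_i-\mu_B).$$
The first term on the right is at most $N^kW_i$. By convexity,
$$G_B(\mu_i-\mu_B)\le\sum_{j\ne i}G_B(\mu_i-\mu_j).$$

Choose $m_k$ of the open edges between $V_i$ and $V_j$ uniformly at random. Given the configurations in the sub-balls and the event that $B$ merges, they form a uniform sample without replacement from $V_i\times V_j$.

Send flow $1/m_k$ along each chosen edge. Within sub-ball $i$, route $\mu_i$ to the empirical distribution $\hat\mu_i$ of the chosen endpoints, and do the reverse in sub-ball $j$. Sampling without replacement has no greater variance than sampling with replacement, so the conditional mean of $G_i(\hat\mu_i-\mu_i)$ is at most
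$$\frac1{m_k|V_i|}\sum_{x\in V_i}G_i(1_x-\mu_i)\le\frac{W_i}{t\,m_k}.$$

The three parts of the flow use disjoint sets of edges. Hence the conditional mean of $G_B(\mu_i-\mu_j)$ is at most $(1+(W_i+W_j)/t)/m_k$. Summing and taking expectations,
$$w_{k+1}\le w_k+\frac{N(1+2w_k/t)}{m_k}.$$
The lemma follows because $\sum_k1/m_k<\infty$. ∎

*Proof of Theorem 2.3.* By Lemmas 4.7 and 4.8 and Markov's inequality, there is $M<\infty$ such that, for every $k>k_0$,
$$N^{-k}\sum_{x\in B_k}\mathrm P\big(x\in V(B_k),\ G_{B_k}(1_x-\mu_{B_k})\le M\big)\ge\frac{\theta_0}4.$$
A nonempty $V(B_k)$ has at least $tN^{k-1}$ points. By translation invariance, with probability at least $\theta_0/4$ there is therefore a flow of energy at most $M$ from $0$ to the uniform distribution $\mu$ on some set of at least that size.

Fix $j$ and take $k$ large. On this event, every $f$ with values in $[0,1]$, vanishing off $B_j$ and with $f(0)=1$, satisfies
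$$\tfrac12\le\langle1_0-\mu,f\rangle\le\sqrt{M\,\mathcal E_\omega(f)}.$$
So the effective conductance from $0$ to the complement of $B_j$ is at least $1/(4M)$ with probability at least $\theta_0/4$. Letting $j\to\infty$ shows that the cluster of $0$ is transient with positive probability. By ergodicity, a transient cluster exists almost surely.

It remains to prove uniqueness. By Lemma 4.7 and the Borel–Cantelli lemma, almost surely for all large $k$ every sub-ball of $B_{k+1}$ is large and $B_{k+1}$ merges. The sets $V(B)$ of all these sub-balls then lie in one infinite cluster $\mathcal K$.

Condition on the edges inside the sub-balls of $B_{k+1}$. If a sub-ball $B'\ne B_k$ is large, then $K_k$ is joined to $V(B')$ with probability at least
$$1-\exp(-t|K_k|c_{k+1}N^{-k-2}).$$
By (4.8) and the conditional Borel–Cantelli lemma, this happens infinitely often on the event that $0$ lies in an infinite cluster. On that event, therefore, $0\in\mathcal K$.

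The balls around any other vertex eventually coincide with those around $0$, so the same argument applies to it. Hence $\mathcal K$ is the only infinite cluster, and it is transient. ∎

Corollary 2.4 follows because $c_{k+1}/c_k\to1$, and $\sum1/c_k<\infty$ exactly when $\alpha>1$.

## 5. Concluding comments

We have shown that the mean walk decides the type of long-range percolation on $\mathbb Z$ and $\mathbb Z^2$ for every symmetric summable connection function, given a connected or percolating nearest-neighbour graph. On the hierarchical lattice the corresponding criterion holds throughout the percolating regime, under (2.1).

The hypotheses on nearest-neighbour edges in Theorems 2.1 and 2.2 are a real limitation of the proofs. We expect (T) to remain the criterion at every supercritical parameter on $\mathbb Z$ and $\mathbb Z^2$, but we have not proved this. The argument of Section 4.4 uses the short edges only through their independence from $\Pi^*$ and the tail bounds of Lemma 4.5. Any base graph with those properties could be used instead.

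Lemma 4.2 does not require the mean walk to be transient, so it also gives upper bounds on resistance in recurrent models such as $p_x\sim\beta|x|^{-2d}$. It would be interesting to know whether such bounds give the true growth exponents asymptotically as $\beta\to\infty$. That would need a matching lower bound, which our flow constructions do not provide.

## Appendix A. Proof of Lemma 4.5

Since $p'>1/2$, the planar dual of $\omega'$ is subcritical and the radius of a dual cluster has an exponential tail (Grimmett, 1999, Chapters 5 and 11). Consequently each of the following events has probability at most $Ce^{-n/C}$:

1. a given vertex is joined to distance $n$ but does not belong to $\mathcal C$;
2. the annulus $B(y,2n)\setminus B(y,n)$ contains no open circuit surrounding $B(y,n)$.

For $v\in Q$, let $I_v$ indicate that both $v$ and $v+x$ are joined to distance $\lceil n^{1/4}\rceil$. By Harris' inequality, $\mathrm EI_v\ge2\nu$.

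The sum $\sum_{v\in Q}I_v$ depends on at most $Cn^2$ edges, and changing one edge alters it by at most $Cn^{1/2}$. Both bounds are uniform in $x$. The bounded differences inequality gives
$$\mathrm P\Big(\sum_{v\in Q}I_v<\nu|Q|\Big)\le e^{-n/C}.$$
By the first estimate above, this sum equals $|\mathcal D_x\cap Q|$ except with probability $Cn^2\exp(-n^{1/4}/C)$. This proves the first bound of the lemma.

Taking $x=0$ shows that $\mathrm P(|\pi(y)-y|>n)\le Cn^{-10}$. If the annulus $B(y,2n')\setminus B(y,n')$ contains a surrounding open circuit, then every point of $\mathcal C\cap B(y,n')$ is joined to that circuit within $B(y,2n')$. Summing the second estimate over $n'\ge n$ gives the bound on $s(y)$. ∎
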